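\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\vvv}{\mathtt{v}}
\newcommand{\www}{\mathtt{w}}
\newcommand{\xxx}{\mathtt{x}}
\newcommand{\yyy}{\mathtt{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\ualpha}{\overline{\alpha}}
\newcommand{\lalpha}{\underline{\alpha}}

\DeclareMathOperator{\dimm}{dim_M}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

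\begin{document}

\title[Typical sub-self-affine sets]{A short proof of the dimension formula for typical sub-self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  K\"aenm\"aki and Vilppolainen determined the Hausdorff and Minkowski dimensions of a typical sub-self-affine set and showed that an ergodic equilibrium measure attains them. We give a short self-contained proof which uses no ergodic theorem. It also shows that a single null set of exceptional translations serves for all equilibrium measures, ergodic or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_i(x) = A_ix + a_i$, $i = 1,\ldots,\kappa$, be invertible affine contractions of $\R^d$. A nonempty compact set $E \subset \R^d$ is \emph{sub-self-affine} if
\begin{equation*}
  E \subset \bigcup_{i=1}^\kappa f_i(E),
\end{equation*}
and \emph{self-affine} if equality holds. The sub-self-affine sets are the images of subshifts under the coding map. Falconer \cite{Falconer1988} found the dimension of the self-affine set for almost all translations when $\|A_i\| < \tfrac13$, and Solomyak \cite{Solomyak1998} relaxed the bound to $\tfrac12$. K\"aenm\"aki \cite{Kaenmaki2004} showed that this dimension is attained by an ergodic measure. In response to a question of Falconer \cite{Falconer1995}, K\"aenm\"aki and Vilppolainen \cite[Theorem 5.2]{KV2010} extended these results to every subshift. We give a simpler proof of their theorem, which appears here in a slightly stronger form as Theorem \ref{thm:main}.

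When its references are unfolded, the proof in \cite{KV2010} has three stages. First, an ergodic equilibrium measure is constructed from the generalized subadditivity of entropy and energy \cite{Kaenmaki2004}, their upper semicontinuity and affinity, and Choquet's theorem. Next, the Shannon--McMillan--Breiman theorem and the subadditive ergodic theorem are used to compare the measure of a typical cylinder with the singular value function. Finally, a potential theoretic argument turns this comparison into a dimension bound. The last two stages are contained in a theorem of Jordan, Pollicott, and Simon \cite{JPS2007}. Feng, Lo, and Ma \cite[Theorem 2.1]{FLM2023} have since given a concise treatment of the third stage for arbitrary measures, which takes the comparison as its input. For the set alone one can use net measures, as in \cite{Falconer1988, JJKKSS2014}, but this does not produce an invariant measure.

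We replace the first two stages by one estimate, Lemma \ref{thm:key}, whose proof consists of a geometric series and Jensen's inequality. It identifies the equilibrium measures as the invariant measures which give small mass to every family of cylinders of small total weight. Existence and ergodicity follow at once; see Theorem \ref{thm:equilibrium}. The characterization allows cylinders of different lengths, so it applies directly to the covers in the definition of Hausdorff dimension. The third stage then reduces to a count of close pairs of cylinders. No invariant measure enters this count, which is why the exceptional set does not depend on the measure. Example \ref{ex:many} shows that there can be uncountably many ergodic equilibrium measures. For conformal systems, results valid for all ergodic measures simultaneously were obtained by B\'ar\'any, Simon, and \'Spiewak \cite{BSS2024}.

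Several ingredients are borrowed. Lemmas \ref{thm:upper} and \ref{thm:transversality} are the covering and transversality arguments of \cite{Falconer1988, Solomyak1998}, the latter in a form close to that of \cite{JPS2007}; we include their proofs. The greedy factorization in Lemma \ref{thm:key} is familiar from the proofs of ergodic theorems by Katznelson and Weiss \cite{KW1982} and Ornstein and Weiss \cite{OW1983}. Summing over concatenations of the members of a cover goes back to Bowen \cite{Bowen1973}, and the averaged measures are those of Misiurewicz \cite{Misiurewicz1976} and \cite{Kaenmaki2004, KV2010}. For ergodic measures, statements close to the implication (1)$\Rightarrow$(3) of Theorem \ref{thm:equilibrium} are derived from ergodic theorems in \cite{Kaenmaki2004, CHZ2013}. Counting close pairs is the discrete form of the energy method; compare \cite{Falconer1999, LM2011}. Our contribution is the explicit bound of Lemma \ref{thm:key} and its use for existence, ergodicity, and dimension together.

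\section{Setting and preliminaries}

Let $I$ be an alphabet of $\kappa \ge 2$ letters. We give $I^\infty = I^\N$ the product topology and denote the left shift by $\sigma$. A \emph{word} of length $|\iii| = n \ge 0$ is an element $\iii \in I^n$. We write $\xxx|_n$ for the first $n$ letters of $\xxx \in I^\infty$ and $\iii \wedge \jjj$ for the longest common prefix of $\iii$ and $\jjj$. The \emph{cylinder} $[\iii]$ consists of the sequences that begin with $\iii$, and $[W] = \bigcup_{\iii \in W} [\iii]$ for a set of words $W$.

We fix a nonempty compact set $K \subset I^\infty$ with $\sigma(K) \subset K$, and put $K_n = \{ \xxx|_n : \xxx \in K \}$ and $K_* = \bigcup_{n \ge 0} K_n$. Thus $K_*$ contains the empty word, and every block of consecutive letters in a word of $K_*$ belongs to $K_*$.

We also fix invertible matrices $A_i \in \R^{d \times d}$, $i \in I$, with
\begin{equation*}
  \ualpha = \max_{i \in I} \|A_i\| < \tfrac12.
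\end{equation*}
Let $A_\iii = A_{i_1} \cdots A_{i_n}$, the empty product being the identity. Denote the singular values of $A$ by $\alpha_1(A) \ge \cdots \ge \alpha_d(A)$ and let $\lalpha = \min_{i \in I} \alpha_d(A_i)$. The \emph{singular value function} is
\begin{equation*}
  \fii^t(A) = \alpha_1(A) \cdots \alpha_l(A) \alpha_{l+1}(A)^{t-l}, \qquad l = \lfloor t \rfloor,
\end{equation*}
for $0 \le t < d$, and $\fii^t(A) = |\det A|^{t/d}$ for $t \ge d$. Since $\alpha_1(A) \cdots \alpha_k(A)$ is the norm of the $k$th exterior power of $A$, and the singular values of $A_\iii$ lie between $\lalpha^{|\iii|}$ and $2^{-|\iii|}$, we have the standard inequalities
\begin{gather}
  \fii^t(A_{\iii\jjj}) \le \fii^t(A_\iii)\fii^t(A_\jjj), \label{eq:submult} \\
  \lalpha^{\delta|\iii|} \fii^t(A_\iii) \le \fii^{t+\delta}(A_\iii) \le 2^{-\delta|\iii|} \fii^t(A_\iii) \label{eq:monotone}
\end{gather}
for $t,\delta \ge 0$; see \cite[\S 2]{Falconer1988}. The \emph{topological pressure}
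\begin{equation*}
  P_K(t) = \lim_{n \to \infty} \tfrac1n \log \sum_{\iii \in K_n} \fii^t(A_\iii)
\end{equation*}
exists by \eqref{eq:submult}, and by \eqref{eq:monotone} it has a unique zero $s \ge 0$. The letter $s$ is reserved for this zero. For $W \subset K_*$ and $\eps \ge 0$ we write
\begin{equation*}
  \psi(\iii) = \fii^s(A_\iii), \qquad S_\eps(W) = \sum_{\iii \in W} e^{\eps|\iii|}\psi(\iii), \qquad Z_n = S_0(K_n).
\end{equation*}
The equation $P_K(s) = 0$ says that $\log Z_n = o(n)$. Hence for every $\delta > 0$
\begin{equation} \label{eq:G}
  1 \le G_\delta := \sum_{\iii \in K_*} e^{-\delta|\iii|}\psi(\iii) = \sum_{n=0}^\infty e^{-\delta n} Z_n < \infty.
\end{equation}

For translation vectors $a = (a_i)_{i \in I} \in \R^{d\kappa}$, the coding map and the sub-self-affine set are
\begin{equation*}
  \pi_a(\xxx) = \sum_{n=0}^\infty A_{\xxx|_n} a_{x_{n+1}}, \qquad E_K = \pi_a(K).
\end{equation*}
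For $R \in \N$, let $\Omega_R = \{ a : |a_i| \le R \text{ for all } i \in I \}$. If $a \in \Omega_R$, then $\pi_a(I^\infty)$ lies in the closed ball $B(0,2R)$, and so $\pi_a([\iii])$ lies in a translate of the ellipsoid $A_\iii B(0,2R)$. The notation $\lesssim$ hides a constant depending only on $R$ and the matrices.

We denote the Hausdorff dimension by $\dimh$, the upper Minkowski dimension by $\dimm$, and Lebesgue measure on $\R^n$ by $\LL^n$. For a Borel probability measure $m$ on $\R^d$, we let $\dimh(m)$ be the infimum of $\dimh(F)$ over the Borel sets $F$ with $m(F) > 0$.

\begin{lemma} \label{thm:upper}
  For every $a \in \R^{d\kappa}$ we have $\dimm(E_K) \le \min\{s,d\}$.
\end{lemma}

\begin{proof}
  We may assume that $s < d$. Let $a \in \Omega_R$, $s < t < d$, $l = \lfloor t \rfloor$, and $0 < r < 1$. Each element of $K$ has a shortest prefix $\iii$ for which $\rho := \alpha_{l+1}(A_\iii) \le r$. By minimality and the inequality $\alpha_{l+1}(AB) \ge \alpha_{l+1}(A)\alpha_d(B)$, we have $\rho > \lalpha r$. The set $\pi_a([\iii])$ lies in a box with sides $4R\alpha_k(A_\iii)$, $k = 1,\ldots,d$, so it can be covered by
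  \begin{equation*}
    \lesssim \alpha_1(A_\iii) \cdots \alpha_l(A_\iii)\rho^{-l} = \fii^t(A_\iii)\rho^{-t} \lesssim \fii^t(A_\iii) r^{-t}
  \end{equation*}
  cubes of side $r$. Thus $E_K$ is covered by $\lesssim r^{-t} \sum_{\iii \in K_*} \fii^t(A_\iii)$ such cubes. The sum is finite by \eqref{eq:monotone} and \eqref{eq:G}, so $\dimm(E_K) \le t$.
\end{proof}

\section{Equilibrium measures} \label{sec:equilibrium}

Let $\MM(K)$ be the weakly compact set of Borel probability measures supported in $K$, and let $\MM_\sigma(K)$ consist of the $\sigma$-invariant ones. For $\nu \in \MM(K)$ put
\begin{equation*}
  \Phi_n(\nu) = \sum_{\iii \in K_n} \nu([\iii]) \log\frac{\psi(\iii)}{\nu([\iii])},
\end{equation*}
where the terms with $\nu([\iii]) = 0$ are omitted. By the concavity of the logarithm, every function $f \colon K_n \to \R$ satisfies
\begin{equation} \label{eq:jensen}
  \Phi_n(\nu) + \sum_{\iii \in K_n} \nu([\iii]) f(\iii) \le \log \sum_{\iii \in K_n} \psi(\iii) e^{f(\iii)}.
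\end{equation}
In particular, $\Phi_n(\nu) \le \log Z_n = o(n)$. If $\mu \in \MM_\sigma(K)$, then $\lim_{n \to \infty} \Phi_n(\mu)/n$ is by definition the sum $h(\mu) + \Lambda^s(\mu)$ of the entropy and the $s$-energy of $\mu$. One calls $\mu$ a \emph{$(K,s)$-equilibrium measure} if this sum equals $P_K(s)$, that is, if $\Phi_n(\mu) = o(n)$.

\begin{lemma} \label{thm:key}
  Suppose that $\nu_n \in \MM(K)$ satisfy $\Phi_n(\nu_n) = o(n)$ and that $\mu$ is a weak limit of a subsequence of $\mu_n = \tfrac1n \sum_{j=0}^{n-1} \nu_n \circ \sigma^{-j}$. Then
  \begin{equation} \label{eq:key}
    \mu([W]) \le \delta/\eps \quad \text{whenever } \eps,\delta > 0,\ W \subset K_*, \text{ and } S_\eps(W) < 1/G_\delta.
  \end{equation}
\end{lemma}

\begin{proof}
  By the continuity of $\mu$ from below, we may assume that $W$ is finite, with words of length at most $L$. These words are nonempty because $S_\eps(W) < 1$. For $\iii \in K_n$, let $N(\iii)$ be the number of positions at which an occurrence in $\iii$ of a word of $W$ begins.

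  Read $\iii$ from left to right. Whenever such a position is reached, mark one occurrence beginning there and resume reading after its end. This gives a factorization
  \begin{equation*}
    \iii = \vvv_0 \www_1 \vvv_1 \cdots \www_k \vvv_k, \qquad k \ge 0, \quad \www_j \in W, \quad \vvv_j \in K_*,
  \end{equation*}
  in which every position counted by $N(\iii)$ lies in some $\www_j$. Thus $N(\iii) \le \sum_j |\www_j|$, and \eqref{eq:submult} gives
  \begin{equation*}
    e^{-\delta n} \psi(\iii) e^{\eps N(\iii)} \le \prod_{j=0}^k e^{-\delta|\vvv_j|}\psi(\vvv_j) \prod_{j=1}^k e^{\eps|\www_j|}\psi(\www_j).
  \end{equation*}
  A word is determined by its factors, so
  \begin{equation*}
    e^{-\delta n} \sum_{\iii \in K_n} \psi(\iii) e^{\eps N(\iii)} \le \sum_{k=0}^\infty G_\delta^{k+1} S_\eps(W)^k =: C < \infty.
  \end{equation*}

  If $\xxx \in K$ and $\sigma^j(\xxx) \in [W]$ with $0 \le j \le n-L$, then the position $j+1$ is counted by $N(\xxx|_n)$. Hence $\sum_{\iii \in K_n} \nu_n([\iii]) N(\iii) \ge n\mu_n([W]) - L$, and \eqref{eq:jensen} with $f = \eps N$ yields
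  \begin{equation*}
    \Phi_n(\nu_n) + \eps\bigl( n\mu_n([W]) - L \bigr) \le \delta n + \log C.
  \end{equation*}
  Divide by $n$ and pass to the limit along the subsequence. As $[W]$ is open and closed, we obtain $\eps\mu([W]) \le \delta$.
\end{proof}

\begin{theorem} \label{thm:equilibrium}
  For $\mu \in \MM_\sigma(K)$ the following are equivalent:
  \begin{enumerate}
    \item $\mu$ is a $(K,s)$-equilibrium measure;
    \item $\mu$ satisfies \eqref{eq:key};
    \item if $\eps > 0$ and $W_n \subset K_*$ satisfy $S_\eps(W_n) \to 0$, then $\mu([W_n]) \to 0$.
  \end{enumerate}
  Moreover, some ergodic measure in $\MM_\sigma(K)$ has these properties.
\end{theorem}

\begin{proof}
  Lemma \ref{thm:key} with $\nu_n = \mu$ shows that (1) implies (2). Since $\delta$ is arbitrary, (2) implies (3). Assume (3), let $\eps > 0$, and put $W_n = \{ \iii \in K_n : \psi(\iii) < e^{-2\eps n}\mu([\iii]) \}$. Then $S_\eps(W_n) \le e^{-\eps n}$, so $\mu([W_n]) \to 0$. Using $\psi(\iii)/\mu([\iii]) \ge \lalpha^{sn}$ on $W_n$, we get
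  \begin{equation*}
    \tfrac1n \log Z_n \ge \tfrac1n \Phi_n(\mu) \ge -2\eps + \mu([W_n]) \log\lalpha^s.
  \end{equation*}
  Letting $n \to \infty$ and then $\eps \downarrow 0$ gives (1).

  For the last claim, choose $\nu_n \in \MM(K)$ with $\nu_n([\iii]) = \psi(\iii)/Z_n$ for all $\iii \in K_n$. Then $\Phi_n(\nu_n) = \log Z_n = o(n)$. Any limit $\mu$ as in Lemma \ref{thm:key} satisfies \eqref{eq:key}, and it is invariant because $\mu_n \circ \sigma^{-1} - \mu_n$ has total variation at most $2/n$. So the set of measures in $\MM_\sigma(K)$ satisfying (2) is nonempty. It is convex, and it is compact because \eqref{eq:key} need only be tested on finite sets $W$. By the Krein--Milman theorem it has an extreme point $\mu$.

  Suppose that a Borel set $B = \sigma^{-1}(B)$ has $0 < \mu(B) < 1$. The normalized restrictions of $\mu$ to $B$ and to its complement are distinct and invariant. They inherit (3) from $\mu$, and so they satisfy (2). This contradicts extremality, so $\mu$ is ergodic.
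\end{proof}

\section{Dimension results}

We say that two words $\iii,\jjj \in K_n$, possibly equal, are \emph{$a$-close} if
\begin{equation*}
  \dist\bigl( \pi_a([\iii]), \pi_a([\jjj]) \bigr) \le 2^{-n}.
\end{equation*}
This is a closed condition on $a$. Let $X_n(a)$ be the sum of $\psi(\iii)\psi(\jjj)$ over all ordered pairs of $a$-close words $\iii,\jjj \in K_n$.

\begin{lemma} \label{thm:transversality}
  If $0 \le t \le d$ and $\iii,\jjj \in K_n$, then
  \begin{equation*}
    \LL^{d\kappa}\bigl( \{ a \in \Omega_R : \iii \text{ and } \jjj \text{ are $a$-close} \} \bigr) \lesssim \frac{2^{-tn}}{\fii^t(A_{\iii \wedge \jjj})}.
  \end{equation*}
\end{lemma}

\begin{proof}
  If $\iii = \jjj$, then the right-hand side is at least $1$ and the claim is trivial. Otherwise let $\hhh = \iii \wedge \jjj$ and fix sequences $\hhh\xxx \in [\iii]$ and $\hhh\yyy \in [\jjj]$, so that $x_1 \ne y_1$. Put $z(a) = \pi_a(\xxx) - \pi_a(\yyy)$. Then $\pi_a(\hhh\xxx) - \pi_a(\hhh\yyy) = A_\hhh z(a)$. For $a \in \Omega_R$ the sets $\pi_a([\iii])$ and $\pi_a([\jjj])$ have diameter at most $4R2^{-n}$, so $a$-closeness forces $z(a)$ to lie in
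  \begin{equation*}
    V = \{ z \in \R^d : |z| \le 4R \text{ and } |A_\hhh z| \le (8R+1)2^{-n} \}.
  \end{equation*}
  Bounding each coordinate of $z$ in an orthonormal eigenbasis of $A_\hhh^*A_\hhh$, and using $\min\{1,u\} \le u^\theta$ for $u > 0$ and $0 \le \theta \le 1$, we find that
  \begin{equation*}
    \LL^d(V) \lesssim \prod_{k=1}^d \min\Bigl\{ 1, \frac{2^{-n}}{\alpha_k(A_\hhh)} \Bigr\} \le \frac{2^{-tn}}{\fii^t(A_\hhh)}.
  \end{equation*}

  Let $\lambda = \sum_{m \ge 1} \ualpha^m < 1$. Collecting terms in the two series that define $z(a)$ gives
  \begin{equation*}
    z(a) = a_{x_1} - a_{y_1} + \sum_{i \in I} M_i a_i, \qquad \sum_{i \in I} \|M_i\| \le 2\lambda,
  \end{equation*}
  with matrices $M_i$ independent of $a$. Hence $\|M_i\| \le \lambda$ for some $i \in \{x_1,y_1\}$. When the other translations are fixed, $z(a)$ is an affine function of this $a_i$, and its linear part $M_i \pm \mathrm{Id}$ has determinant at least $(1-\lambda)^d$ in absolute value. Fubini's theorem now gives $\LL^{d\kappa}(\{ a \in \Omega_R : z(a) \in V \}) \lesssim \LL^d(V)$.
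\end{proof}

\begin{theorem} \label{thm:main}
  Let $A_i \in \R^{d \times d}$, $i \in I$, be invertible with $\|A_i\| < \tfrac12$, let $K \subset I^\infty$ be nonempty and compact with $\sigma(K) \subset K$, and let $P_K(s) = 0$. Then an ergodic $(K,s)$-equilibrium measure exists. Moreover, for $\LL^{d\kappa}$-almost every $a \in \R^{d\kappa}$, the equalities
  \begin{equation*}
    \dimh(\mu \circ \pi_a^{-1}) = \dimh(E_K) = \dimm(E_K) = \min\{s,d\}
  \end{equation*}
  hold for all $(K,s)$-equilibrium measures $\mu$ simultaneously.
\end{theorem}

\begin{proof}
  The first claim is part of Theorem \ref{thm:equilibrium}. Let $t = \min\{s,d\}$. By Lemma \ref{thm:upper}, we always have $\dimh(\mu \circ \pi_a^{-1}) \le \dimh(E_K) \le \dimm(E_K) \le t$. It remains to bound the dimension of the measure from below.

  We first choose the translations. Write $\iii,\jjj \in K_n$ as $\iii = \hhh\iii'$ and $\jjj = \hhh\jjj'$, where $\hhh = \iii \wedge \jjj$. By \eqref{eq:submult} and $\psi(\hhh) \le \fii^t(A_\hhh)$, we have $\psi(\iii)\psi(\jjj)/\fii^t(A_\hhh) \le \psi(\hhh)\psi(\iii')\psi(\jjj')$. Therefore Lemma \ref{thm:transversality} and \eqref{eq:G} give, for every $\delta > 0$,
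  \begin{equation*}
    \int_{\Omega_R} X_n(a) \,da \lesssim 2^{-tn} \sum_{k=0}^n Z_k Z_{n-k}^2 \le G_\delta^3 e^{2\delta n} 2^{-tn}.
  \end{equation*}
  It follows that $\sum_n 2^{\gamma n} X_n$ is integrable over $\Omega_R$ for all $\gamma < t$ and $R \in \N$. Letting $\gamma$ increase to $t$ along a sequence, we see that almost every $a \in \R^{d\kappa}$ satisfies
  \begin{equation} \label{eq:good}
    \sup_{n} 2^{\gamma n} X_n(a) < \infty \quad \text{for all } \gamma < t.
  \end{equation}

  Fix such an $a$, a $(K,s)$-equilibrium measure $\mu$, and a Borel set $F \subset \R^d$ with $\dimh(F) < t$. We must show that $\mu(\pi_a^{-1}(F)) = 0$. Choose $\dimh(F) < \beta < \gamma < t$. Given $p \in \N$, cover $F$ by countably many balls $U_j$ with $0 < \diam(U_j) \le 2^{-p}$ and $\sum_j \diam(U_j)^\beta \le 1$. For each $n \ge p$, at most $2^{\beta(n+1)}$ of the balls have diameter in $(2^{-n-1},2^{-n}]$. Let $W_{p,n}$ consist of the words $\iii \in K_n$ for which $\pi_a([\iii])$ meets a ball of this size.

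  Assigning each such word to one of the balls of this size that it meets, we split $W_{p,n}$ into at most $2^{\beta(n+1)}$ classes. Any two words in the same class are $a$-close. By the Cauchy--Schwarz inequality and \eqref{eq:good},
  \begin{equation*}
    S_0(W_{p,n}) \le \bigl( 2^{\beta(n+1)} X_n(a) \bigr)^{1/2} \le c e^{-2\eps n},
  \end{equation*}
  where $\eps = \tfrac14(\gamma - \beta)\log 2$ and $c$ is independent of $p$ and $n$. The set $W_p = \bigcup_{n \ge p} W_{p,n}$ therefore satisfies
  \begin{equation*}
    K \cap \pi_a^{-1}(F) \subset [W_p] \qquad \text{and} \qquad S_\eps(W_p) \le c \sum_{n \ge p} e^{-\eps n}.
  \end{equation*}
  Letting $p \to \infty$ and applying Theorem \ref{thm:equilibrium}(3), we conclude that $\mu(\pi_a^{-1}(F)) = 0$.
\end{proof}

\section{Remarks and examples}

\begin{remark}
  (1) The Hausdorff dimension of a measure is sometimes defined with sets of full measure in place of sets of positive measure. For $\mu \circ \pi_a^{-1}$ the resulting number lies between $\dimh(\mu \circ \pi_a^{-1})$ and $\dimh(E_K)$, so Theorem \ref{thm:main} holds with either definition. Likewise, it holds with the lower Minkowski dimension in place of the upper one.

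  (2) Section \ref{sec:equilibrium} uses only three properties of $\psi$: it is submultiplicative, it is bounded below by an exponential function of the length, and $\log Z_n = o(n)$. For any invertible matrices and any $t \ge 0$, these are shared by $\iii \mapsto e^{-|\iii|P_K(t)}\fii^t(A_\iii)$. The same proof thus gives an ergodic equilibrium measure for every parameter $t$, which is \cite[Theorem 3.3]{KV2010}.

  (3) The theorem of \cite{JPS2007} applies to every ergodic measure, and we have not reproved it in that generality. The equilibrium property is what lets Jensen's inequality take the place of the ergodic theorems.
\end{remark}

The following example shows that the simultaneous statement in Theorem \ref{thm:main} is not obtained just by taking a countable union of null sets.

\begin{example} \label{ex:many}
  Let $Y \subset \{0,1\}^\N$ be the closure of the set of rotation codings
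  \begin{equation*}
    \bigl( \lfloor (n+1)\omega + \xi \rfloor - \lfloor n\omega + \xi \rfloor \bigr)_{n \in \N}, \qquad \omega,\xi \in [0,1).
  \end{equation*}
  Then $\sigma(Y) \subset Y$. The first $n$ terms of a coding are determined by the position of $(\omega,\xi)$ relative to $O(n^2)$ lines, so $\# Y_n$ grows at most polynomially. For irrational $\omega$, Lebesgue measure in $\xi$ induces an ergodic measure $\eta_\omega$ on $Y$ with zero entropy and $\eta_\omega([1]) = \omega$.

  Take $I = \{0,1\}^2$, $K = \{0,1\}^\N \times Y$, $d = 1$, and $A_i = \tfrac13$ for all $i \in I$. Then $s = \log 2/\log 3$. The product of the uniform Bernoulli measure with $\eta_\omega$ is ergodic, because the first factor is mixing. It has entropy $\log 2$ and $s$-energy $-\log 2$. These products form an uncountable family of ergodic $(K,s)$-equilibrium measures.
\end{example}

\end{document}
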